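\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}
\usepackage[left=3cm,right=3cm,bottom=3.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\vol{vol}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Div{div}
\def\e{\epsilon}
\def\R{{\mathbb R}}
\def\HH{{\mathbb H}}
\def\D{{\mathcal D}}
\def\M{{\mathcal M}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\dd{\,\mathrm{d}}

\begin{document}

\title[Large data scattering for Vlasov--Poisson on hyperbolic space]{Large data decay and scattering for the Vlasov--Poisson system on hyperbolic space and asymptotically hyperbolic manifolds}
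\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the late-time behavior of the repulsive Vlasov--Poisson system on hyperbolic space in dimensions two and three, for compactly supported $C^1$ data of any size and with no symmetry. Every solution is global, has bounded velocities, and scatters to a solution of the linear Vlasov equation. In dimension three, the spatial density obeys the optimal linear bound everywhere, and the scattering is uniform on phase space. In dimension two, the density decays algebraically, it obeys the optimal bound outside any ball expanding at a positive speed, and the scattering holds in $L^1$. The three-dimensional result extends to a class of asymptotically hyperbolic manifolds. The proofs rest on a virial identity in which negative curvature produces a dissipation growing linearly with the distance to the origin.
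\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we consider a collisionless plasma on a negatively curved manifold $(\M,g)$ of dimension $n\in\{2,3\}$. Its distribution function $f:[0,\infty)\times T\M\to[0,\infty)$ solves the \emph{repulsive Vlasov--Poisson system}
\begin{equation}\label{VP}
\partial_tf+Xf+\langle F,\nabla_vf\rangle=0,\qquad F=-\nabla\Phi,\qquad -\Delta\Phi=\rho(f):=\int_{T_x\M}f\dd v,
\end{equation}
where $X$ generates the geodesic flow $\phi_t$.

A.~Velozo Ruiz and R.~Velozo Ruiz \cite{VV} studied the linearization of \eqref{VP} at the vacuum, that is, the equation $\partial_tf+Xf=0$. On the hyperbolic plane, they showed that the spatial density $\rho(f)$ is $O(t^{-2})$ for compactly supported data, and $O(e^{-\alpha t})$ if the support lies in
$$\D_\alpha:=\{(x,v):|v|\geq\alpha\}.$$
They extended the second estimate to negatively curved, non-trapping, asymptotically hyperbolic surfaces. The application they proposed is the non-linear stability of the vacuum for the Vlasov--Poisson system on hyperbolic space.

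We prove that, for the plasma, no smallness is needed. On $\HH^2$ and $\HH^3$, \emph{every} solution with compactly supported $C^1$ data is global, disperses, and is asymptotic to a linear Vlasov field. On $\HH^3$ it also decays at exactly the linear rate. To our knowledge, optimal decay for general large data on $\R^3$ remains open in the literature, and the stability of the vacuum on hyperbolic space had not been proved even for small data.

\subsection{The Vlasov--Poisson system on asymptotically hyperbolic manifolds}

\subsubsection{The geometric backgrounds}
We fix an origin $o\in\M$ and set $r(x):=d(o,x)$. A tangent vector at $x\neq o$ is split orthogonally as $w=w_r\partial_r+w_\perp$. Besides hyperbolic space, we treat the following manifolds.

\begin{definition}
An \emph{asymptotically hyperbolic Hadamard manifold} is a smooth, complete, simply connected Riemannian three-manifold whose sectional curvatures $K$ are negative and satisfy $K=-1+O(e^{-r})$. Its \emph{anisotropy} is the finite number
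$$\vartheta:=\sup\, r(x)^2\,|K(\Pi_1)-K(\Pi_2)|,$$
where the supremum runs over all $x\neq o$ and all planes $\Pi_1,\Pi_2\subset T_x\M$ containing $\partial_r$.
\end{definition}

This class contains the simply connected, negatively curved three-manifolds that are asymptotically hyperbolic in the sense of \cite{VV}. We have $\vartheta=0$ on $\HH^3$, and more generally if $g$ is rotationally symmetric about $o$. We have $\vartheta<1$ for all $C^2$-small perturbations of $\HH^3$ supported in a fixed compact set.

\subsubsection{Classical solutions}
The potential in \eqref{VP} is $\Phi=\G\rho(f)$, where $\G\varrho(x):=\int G(x,y)\varrho(y)\dd y$ and $G$ is the Green function of $-\Delta$ that vanishes at infinity. A \emph{classical solution} is a $C^1$ solution whose support in $T\M$ stays in a compact set on compact time intervals. We write $\rho$ for $\rho(f)$.

\subsection{The main results}

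Unless stated otherwise, the constants $C,c>0$ and those implicit in $\lesssim$ depend only on the background, on a compact set containing $\supp f_0$, on an upper bound for $\|f_0\|_{C^1}$, and on fixed parameters such as $\alpha$.

\subsubsection{Decay and scattering on hyperbolic space}

\begin{theorem}[Optimal decay and scattering on $\HH^3$]\label{thm3}
Let $f_0\in C^1_c(T\HH^3)$ be non-negative. Then \eqref{VP} has a unique global classical solution with $f(0)=f_0$, and $|v|\lesssim1$ on its support. For all $t\geq0$ and $x\in\HH^3$,
\begin{gather}
\rho(t,x)\lesssim\frac{(1+r)^2e^{-2r}}{(1+t)^3}\|f_0\|_{L^\infty},\qquad |F(t,x)|\lesssim\frac{(1+r)^3e^{-2r}}{(1+t)^3}\|f_0\|_{L^\infty},\label{decay3}\\
|\partial_r\rho(t,x)|+\cosh r\,|(\nabla\rho)_\perp(t,x)|\lesssim\frac{(1+r)^2e^{-2r}}{(1+t)^3}.\label{deriv3}
\end{gather}
Moreover, there is $f_\infty\in C_c(T\HH^3)$ such that
\begin{equation}\label{scat3}
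\|f(t)\circ\phi_t-f_\infty\|_{L^1\cap L^\infty}\lesssim\frac1{1+t}.
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The bound for $\rho$ is optimal for every non-zero solution. Indeed, $\rho(t)$ is supported in a ball of radius $O(1+t)$, on which the integral of the majorant in \eqref{decay3} is bounded. Since mass is conserved, $(1+t)^{-3}$ cannot be replaced by $o(t^{-3})$.
\item The comparison dynamics in \eqref{scat3} is the geodesic flow itself. The logarithmic correction required on $\R^3$ does not appear.
\end{enumerate}
\end{remark}

\begin{theorem}[Decay and scattering on $\HH^2$]\label{thm2}
Let $f_0\in C^1_c(T\HH^2)$ be non-negative. Then \eqref{VP} has a unique global classical solution with $f(0)=f_0$, and $|v|\lesssim1$ on its support. For all $\e>0$, $\alpha>0$ and $t\geq0$,
\begin{gather}
\|\rho(t)\|_{L^\infty}\lesssim\frac{\|f_0\|_{L^\infty}}{(1+t)^{2/5-\e}},\qquad \|F(t)\|_{L^\infty}\lesssim\frac1{(1+t)^{1-\e}},\label{decay2}\\
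\rho(t,x)\lesssim\frac{e^{-r}}{1+t}\|f_0\|_{L^\infty}\qquad\text{if } r\geq\alpha t.\label{cone2}
\end{gather}
Moreover, there is $f_\infty\in L^1\cap L^\infty(T\HH^2)$, continuous on $\{v\neq0\}$, such that for every $\alpha>0$ and some $c(\alpha)>0$,
\begin{equation}\label{scat2}
\lim_{t\to\infty}\|f(t)\circ\phi_t-f_\infty\|_{L^1}=0,\qquad \|f(t)\circ\phi_t-f_\infty\|_{L^\infty(\D_\alpha)}\lesssim e^{-c(\alpha)t}.
\end{equation}
\end{theorem}

\begin{remark}
The bound \eqref{cone2} is optimal for small $\alpha$, again by conservation of mass (see Proposition \ref{zero}). The uniform rates in \eqref{decay2} are slower than the linear rate $t^{-2}$, and we do not determine the optimal rate in the region $r=o(t)$. This region is critical in dimension two, because a force of size $t^{-2}$ displaces a particle by $\log t$.
\end{remark}

For small data supported away from the zero velocity set, we recover the exponential decay of \cite{VV} at the non-linear level.

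\begin{corollary}[Exponential decay for small data supported on $\D_\alpha$]\label{cor}
Let $n\in\{2,3\}$ and $\alpha>0$, and let $f_0\in C^1_c(T\HH^n)$ be non-negative and supported on $\D_\alpha$. For small $\e>0$, the solution with initial data $\e f_0$ satisfies
$$\|\rho(t)\|_{L^\infty}\lesssim \e\,(1+t)^{-1}e^{-(n-1)(\alpha-C\e)t}.$$
\end{corollary}

\subsubsection{Decay and scattering on asymptotically hyperbolic manifolds}

\begin{theorem}\label{thmAH}
Let $(\M,g)$ be an asymptotically hyperbolic Hadamard manifold. For every non-negative $f_0\in C^1_c(T\M)$, the system \eqref{VP} has a unique global classical solution. There is $\e_0>0$, depending only on $(\M,g,o)$, with the following property. If
\begin{equation}\label{hyp}
\vartheta<1\qquad\text{or}\qquad \|f_0\|_{L^\infty}^4\limsup_{t\to\infty}\|F(t)\|_{L^2}^2\leq\e_0,
\end{equation}
then the velocities are bounded, \eqref{decay3} holds, and \eqref{scat3} holds for some $f_\infty\in C_c(T\M)$. When $\vartheta\geq1$, the constants may depend on the solution.
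\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item The energy $\int|v|^2f+\|F\|_{L^2}^2$ is conserved, so the second condition in \eqref{hyp} holds for small data. Thus the vacuum is asymptotically stable on every manifold of the class. We do not know whether all large solutions scatter when $\vartheta\geq1$.
\item The repulsive sign is necessary for large data. With the attractive sign, a large multiple of any non-zero $f_0$ has negative energy, and then $\|F(t)\|_{L^2}$ cannot tend to zero.
\end{enumerate}
\end{remark}

\subsubsection{Previous results for the Vlasov--Poisson system}

On $\R^3$, global existence for large data is due to Pfaffelmoser \cite{Pf}, Schaeffer \cite{Sc}, and Lions--Perthame \cite{LP}. The optimal decay is known for small data \cite{BD} and in spherical symmetry \cite{Ho}. Linear scattering fails \cite{CH}, and small solutions exhibit modified scattering \cite{CK,IPWW}. For general large data in the repulsive case, Illner--Rein \cite{IR} and Perthame \cite{Pe} proved $\|\rho(t)\|_{L^{5/3}}\lesssim t^{-3/5}$, which is half of the linear exponent. Uniform boundedness of the velocities was obtained only recently, by Wang \cite{Wa}.

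The system on $\HH^2$ was introduced by Diacu, Ibrahim, Lind, and Shen \cite{DILS}, who studied the linear stability of homogeneous states concentrated on a geodesic. Chaubet, Han-Kwan, and Rivi\`ere \cite{CHR} treated weakly non-linear Vlasov equations with smooth interactions on compact Anosov manifolds. Two Euclidean models share some features with \eqref{VP}. The screened system has a short-range force, and its small solutions scatter \cite{IRW}. The system with the external potential $-|x|^2/2$ has a uniformly hyperbolic linear flow. It was studied for small data in \cite{VV2,BVV}, and for large data in dimension one in \cite{Hu}.

For the defocusing Schr\"odinger equation, it is known that hyperbolic geometry strengthens the Morawetz inequality and yields large data scattering for powers that are long-range on $\R^n$. See Ionescu--Staffilani \cite{IS} and Banica--Carles--Duyckaerts \cite{BCD}. Our theorems are a kinetic counterpart of that phenomenon.

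\subsection{Ingredients of the proof}

We follow the vector $W=tv-r\partial_r$ along the characteristics. If $|W|\leq Q$ on the support of $f$, then $\rho\lesssim(Q/t)^n$. The $L^2$ norm of $W$ obeys a curved version of the virial identity of \cite{IR,Pe}. Negative curvature improves this identity in two ways. The rapid decay of the Green function makes the potential energy a higher order term when $n=3$. In addition, the identity acquires a dissipation comparable to $t^{-1}\int r|W_\perp|^2f$ for large $r$. A Morawetz inequality, in the spirit of \cite{IS,BCD}, supplies the dissipation near the origin.

To control $Q$, we integrate the field along one trajectory, as in \cite{Pf,Sc}, but we do not decompose phase space. We show instead that a particle with $|W|\sim Q$ spends most of its time at distance $r\gtrsim Q$. There, the weight $r$ in the dissipation improves the field estimate from $Q^{4/3}$ to $Q$. This is exactly enough to close the argument in dimension three. Decay in space then follows from a bound for the angular momentum, which is the quantity used in \cite{VV} for the linear problem.

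In dimension two, the same method gives $Q\lesssim t^{4/5+\e}$, and two further difficulties appear. First, the field decays like $e^{-r}$ while nearby geodesics separate like $e^r$. We use the rotation invariance of the system to show that the tangential field decays faster. Second, a positive mass of particles could have zero asymptotic speed. We rule this out with the monotonicity of the Morawetz functional.

\subsection{Outline of the paper}
\begin{itemize}
\item \textbf{Section \ref{sec_prelim}.} We derive the virial inequalities and three lemmas on characteristics.
\item \textbf{Section \ref{sec_three}.} We prove Theorems \ref{thm3} and \ref{thmAH}.
\item \textbf{Section \ref{sec_two}.} We prove Theorem \ref{thm2} and Corollary \ref{cor}.
\item \textbf{Appendix \ref{app}.} We prove the bounds for the Green function and the local existence result.
\end{itemize}

\section{Preliminaries: virial inequalities and characteristics}\label{sec_prelim}

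In this section, $\M$ is either $\HH^2$ or an asymptotically hyperbolic Hadamard manifold. We fix $\kappa\in(0,1]$ with $K\leq-\kappa^2$. \emph{In all the proofs, time is shifted so that $f(1)=f_0$.} This only composes the scattering state with $\phi_1$.

By a \emph{characteristic} we mean a solution of $\dot x=v$, $\nabla_tv=F(t,x)$ that starts in $\supp f_0$. The characteristic flow is Hamiltonian, so all $L^p$ norms of $f$ are conserved. We write $\Omega(t,x):=\{v\in T_x\M:(x,v)\in\supp f(t)\}$.

\subsection{Geodesic spheres and the Green function}

Let $\A$ be the Hessian of $r$, viewed as a symmetric endomorphism of $\partial_r^\perp$.

\begin{lemma}\label{spheres}
We have $\A\geq\kappa\coth(\kappa r)$ and $|\A-\coth r|\lesssim e^{-r}$. If $n=3$, the eigenvalues $a_1,a_2\geq1$ of $r\A$ satisfy $|a_1-a_2|\leq\vartheta$.
\end{lemma}

\begin{proof}
The first bound is the Hessian comparison theorem. Along a radial geodesic, $\A'+\A^2+\mathcal R=0$, where $\mathcal R$ is the radial curvature operator. Hence
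$$(\A-\coth r)'+(\A+\coth r)(\A-\coth r)=O(e^{-r}).$$
The second bound follows, since $\A+\coth r\geq1+\kappa$ and $\A-\coth r\to0$ as $r\to0$. If $n=3$, the trace-free parts satisfy $\mathring\A'+(\operatorname{tr}\A)\mathring\A+\mathring{\mathcal R}=0$. Here $\operatorname{tr}\A\geq2/r$ and $|\mathring{\mathcal R}|\leq\vartheta/(2r^2)$ in operator norm. Thus $r^2|\mathring\A|\leq\vartheta r/2$, which is the last claim.
\end{proof}

In particular, for $n=3$ and $r\geq1$, we have $\Delta r=2+O(e^{-r})$, and the sphere of radius $r$ has area $O(e^{2r})$. Set $\Gamma(x,y):=G(x,y)+|\nabla_xG(x,y)|$ and $d=d(x,y)$. The next two statements are proved in Appendix \ref{app}.

\begin{lemma}\label{green}
The following estimates hold uniformly in $x\in\M$.
\begin{enumerate}[(a)]
\item $\Gamma\lesssim d^{1-n}$ for $d\leq1$, and $\Gamma\lesssim G\lesssim e^{-\kappa d}$ for $d\geq1$.
\item $\int_{d\leq R}\Gamma\dd y\lesssim R$ for $R>0$. For fixed $p>1$, $\int_{d\geq R}(1+d)\Gamma^p\dd y\lesssim e^{-cR}$ for $R\geq1$.
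\item Let $n=3$ and $\varrho\in C_c(\M)$. If $|\varrho|\leq e^{-r}$, then $\int\Gamma|\varrho|\dd y\lesssim e^{-r}$. If $|\varrho|\leq(1+r)^2e^{-2r}$, then $\int\Gamma|\varrho|\dd y\lesssim(1+r)^3e^{-2r}$.
\item For $\varrho\in C^1_c(\M)$ and $0<\delta\leq\frac12$,
$$|\nabla^2\G\varrho(x)|\lesssim\log\frac1\delta\,\sup_{B(x,1)}|\varrho|+\delta\sup_{B(x,1)}|\nabla\varrho|+\int_{d\geq1}\Gamma|\varrho|\dd y.$$
\end{enumerate}
\end{lemma}

\begin{proposition}\label{local}
Every non-negative $f_0\in C^1_c(T\M)$ launches a unique maximal classical solution. It is global if its velocities are bounded on bounded time intervals.
\end{proposition}

\subsection{The virial inequalities}

Let $Z:=r\partial_r=\nabla(r^2/2)$ and $S:=\nabla Z-\mathrm{Id}$. The endomorphism $S$ vanishes on $\partial_r$ and equals $r\A-1\geq0$ on $\partial_r^\perp$. We define
$$W(t,x,v):=tv-Z(x).$$
Since $SZ=0$, along a characteristic we have
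\begin{equation}\label{Weq}
\nabla_tW=tF-t^{-1}SW.
\end{equation}
From this equation and the definition of $W$,
\begin{equation}\label{Wineq}
\frac{\mathrm d}{\mathrm dt}|W|\leq t|F|,\qquad \Big|\frac{\mathrm d}{\mathrm dt}\frac rt\Big|\leq\frac{|W|}{t^2},\qquad \big|t|v|-r\big|\leq|W|.
\end{equation}
Let $Q(t)$ be the larger of a constant $q_0\geq2$ and the supremum of $|W|$ over all characteristics on $[1,t]$. The function $Q$ is continuous and non-decreasing, and
\begin{equation}\label{rhoQ}
\|\rho(t)\|_{L^\infty}\lesssim\|f_0\|_{L^\infty}(Q/t)^n.
\end{equation}
By \eqref{Wineq} and Proposition \ref{local}, the solution is global if $Q$ is bounded on bounded time intervals.

We use the integral quantities
\begin{gather*}
N:=\int|W|^2f,\qquad N_\perp:=\int|W_\perp|^2f,\qquad D:=\int\langle SW,W\rangle f,\qquad m:=\int(1+r)|W_\perp|^2f,\\
U:=\int_\M|F|^2=\int_\M\rho\,\Phi,\qquad P:=N+t^2U.
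\end{gather*}
With $\langle r\rangle:=\sqrt{1+r^2}$, we also define the Morawetz functional
\begin{equation}\label{mu}
Y:=\int\mu f,\qquad \mu:=t\,\big\langle v,\nabla\langle r\rangle\big\rangle-\langle r\rangle=\frac{rW_r-1}{\langle r\rangle}.
\end{equation}
Lemma \ref{spheres} and the bound $|\mu|\leq1+|W|$ give
\begin{equation}\label{mY}
m\lesssim N_\perp+D,\qquad |Y|\lesssim1+N^{1/2}.
\end{equation}

\begin{lemma}\label{interp}
If $n=3$, then
\begin{equation}\label{int3}
\int\rho^{5/3}\leq C\|f_0\|_{L^\infty}^{2/3}\frac N{t^2},\qquad \int(1+r)\rho^2\lesssim\frac{Qm}{t^3},
\end{equation}
where the first constant is absolute. If $n=2$, then
\begin{equation}\label{int2}
\int\rho^2\lesssim\frac{(NN_\perp)^{1/2}}{t^2},\qquad \int(1+r)^{1/2}\rho^2\lesssim\frac{(Nm)^{1/2}}{t^2}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $(t,x)$, and put $I:=\rho(|W|^2f)$ and $I_\perp:=\rho(|W_\perp|^2f)$. Note that $\mathrm dv=t^{-n}\mathrm dW$. If $n=3$, then for all $\lambda>0$,
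$$\rho\leq C\|f_0\|_{L^\infty}t^{-3}\lambda^3+\lambda^{-2}I,\qquad \rho\lesssim t^{-3}Q\lambda^2+\lambda^{-2}I_\perp.$$
Optimizing gives $\rho^{5/3}\leq C\|f_0\|_{L^\infty}^{2/3}t^{-2}I$ and $\rho^2\lesssim Qt^{-3}I_\perp$. If $n=2$, then $\rho\lesssim t^{-2}\lambda_1\lambda_2+\lambda_1^{-2}I+\lambda_2^{-2}I_\perp$ for all $\lambda_1,\lambda_2>0$, so $\rho^2\lesssim t^{-2}(II_\perp)^{1/2}$. We conclude by integrating in $x$, using the Cauchy--Schwarz inequality when $n=2$.
\end{proof}

\begin{lemma}\label{virial}
The energy $\int|v|^2f+U$ is conserved. Moreover,
\begin{alignat}{3}
P'+\frac{2D}t&\leq(1+\vartheta)tU,\qquad& Y'&\geq c\frac{N_\perp}t-CtU\qquad&&\text{if }n=3,\label{V3}\\
P'+\frac{2D}t&\leq2tU,& Y'&\geq c\frac{N_\perp}t&&\text{if }\M=\HH^2.\label{V2}
\end{alignat}
\end{lemma}

\begin{proof}
The continuity equation gives $U'=-2\int\langle F,v\rangle f$, so the energy is conserved. Together with \eqref{Weq}, this yields
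$$P'+\frac{2D}t=2t\Big(U-\int\rho\langle F,Z\rangle\Big).$$
The Hessian of $\langle r\rangle$ equals $\langle r\rangle^{-3}$ on $\partial_r$ and $r\A/\langle r\rangle\geq c$ on $\partial_r^\perp$, and it is bounded. Since $\dot\mu=t\frac{\mathrm d^2}{\mathrm dt^2}\langle r\rangle$ and $W_\perp=tv_\perp$, we get
$$Y'\geq c\frac{N_\perp}t+t\int\rho\,\big\langle F,\nabla\langle r\rangle\big\rangle.$$

Let $n=3$. For a vector field $\xi$, integrating the divergence of $\langle F,\xi\rangle F-\frac12|F|^2\xi$ gives the Rellich--Pohozaev identity
$$\int\rho\langle F,\xi\rangle=\int\Big(\frac12(\Div\xi)|F|^2-\langle\nabla_F\xi,F\rangle\Big).$$
For $\xi=Z$ and $\xi=\nabla\langle r\rangle$, there is no boundary term at infinity, by Lemma \ref{green}(c). The second choice gives an integral of size $O(U)$. For the first, the eigenvalues of $\frac12\Div Z-\nabla Z$ are $\frac12(a_1+a_2-1)$ and $\frac12(1\pm(a_1-a_2))$. They are all at least $\frac12(1-\vartheta)$. This proves \eqref{V3}.

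On $\HH^2$, we have $G=\frac1{2\pi}\log\coth\frac d2$. Let $\gamma$ be the unit speed geodesic from $y$ to $x$. For any smooth convex function $a$, symmetrization in $(x,y)$ gives
$$\int\rho\langle F,\nabla a\rangle=\iint\frac{(a\circ\gamma)'(d)-(a\circ\gamma)'(0)}{4\pi\sinh d}\,\rho(x)\rho(y)\dd x\dd y\geq0.$$
Taking $a=r^2/2$ and $a=\langle r\rangle$ proves \eqref{V2}.
\end{proof}

\subsection{Estimates along characteristics}

The first lemma says that a particle with large $|W|$ cannot linger near the origin.

\begin{lemma}\label{escape}
Let $I=[t_1,t_2]$ with $t_2\leq\frac{21}{20}t_1$, and let $q>0$. Suppose that $q\leq|W|\leq2q$ and $t^2|F|\leq\kappa q^2/8$ along a characteristic on $I$. Then there is $t_*\in I$ such that
$$r(t)\geq\frac{q\,|t-t_*|}{4t_1}\qquad\text{for all }t\in I.$$
\end{lemma}

\begin{proof}
If $r\geq q/4$ on $I$, any $t_*$ works. Otherwise $r<q/2$ on all of $I$, because $|v|\leq3q/t_1$ whenever $r\leq q/2$. Hence $t|v|\geq q/2$ on $I$. By Lemma \ref{spheres}, $\nabla^2\cosh(\kappa r)\geq\kappa^2\cosh(\kappa r)\,g$. Thus $u(t):=\cosh(\kappa r(t))$ satisfies
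$$u''\geq(\kappa^2|v|^2-\kappa|F|)\,u\geq\frac{\kappa^2q^2}{8t^2}\,u\geq\Big(\frac{\kappa q}{4t_1}\Big)^2u.$$
If $t_*$ is a minimum point of $u$ on $I$, then $u(t)\geq\cosh\big(\kappa q(t-t_*)/(4t_1)\big)$.
\end{proof}

The \emph{angular momentum} is $L:=\sinh r\,|v_\perp|$. We have $\frac{\mathrm d}{\mathrm dt}|v_\perp|^2=2\langle F,v_\perp\rangle-2v_r\langle\A v_\perp,v_\perp\rangle$, so Lemma \ref{spheres} gives
\begin{equation}\label{Leq}
|\dot L|\leq\sinh r\,|F|+Ce^{-r}|v|L.
\end{equation}

\begin{lemma}\label{pull}
Let $B\geq1$. If $|W|\leq B$ and $L\leq B(1+r)/t$ at $(t,x,v)$, then the base point of $\phi_{-t}(x,v)$ lies within a distance $C(B)$ of $o$.
\end{lemma}

\begin{proof}
We have $|t|v|-r|\leq B$, which settles the case $r\leq2B$. If $r>2B$, then $v_r>0$ and $t|v|\geq r/2$, so $L\leq4B|v|$. Let $\gamma$ be the geodesic with $\gamma(0)=x$ and $\dot\gamma(0)=v$, and let $\tau_*<0$ be the time at which it is closest to $o$. Non-positive curvature gives $r(\gamma(\tau))\geq|v||\tau-\tau_*|$, so $\int_\R e^{-r}|v|\dd\tau\leq2$. By \eqref{Leq} with $F=0$, we get $L\lesssim B|v|$ along $\gamma$. At time $\tau_*$ we have $L=|v|\sinh r$, so $r(\gamma(\tau_*))\leq C(B)$. Therefore $|v||\tau_*|$ differs from $r(x)$, and hence from $t|v|$, by at most $C(B)$. Thus $\gamma(-t)$ lies within a distance $C(B)$ of $\gamma(\tau_*)$.
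\end{proof}

As in \cite{VV}, we control derivatives of $f$ by Jacobi fields. Let $\nabla_xf$ and $\nabla_vf$ be the horizontal and vertical parts of the gradient $\nabla f$ in the Sasaki metric, both viewed in $T_x\M$. Then $\nabla\rho=\int\nabla_xf\dd v$.

\begin{lemma}\label{jacobi}
Along a characteristic, $J:=\nabla_vf$ satisfies $\nabla_tJ=-\nabla_xf$ and
$$|\nabla_t^2J|\leq\big((1+Ce^{-r})|v|^2+|\nabla F|\big)|J|.$$
\end{lemma}

\begin{proof}
The characteristic flow is $C^1$ and symplectic, and it transports $f$. Its differential therefore transports the Hamiltonian vector field of $f$, whose horizontal and vertical parts are $\nabla_vf$ and $-\nabla_xf$. So $\nabla_tJ=-\nabla_xf$, and $J$ solves the linearized equation $\nabla_t^2J+R(J,v)v=\nabla_JF$.
\end{proof}

\section{Decay and scattering in dimension three}\label{sec_three}

In this section, $\M$ is an asymptotically hyperbolic Hadamard manifold. We prove Theorem \ref{thmAH}, and then the estimate \eqref{deriv3} on $\HH^3$. Since $\vartheta=0$ on $\HH^3$, this also proves Theorem \ref{thm3}.

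\subsection{Global existence and boundedness of $W$}

\begin{proposition}\label{growth3}
Suppose that the solution exists on $[1,T)$, where $T\leq\infty$, and that
\begin{equation}\label{budget}
\sup_{1\leq t<T}N(t)+\int_1^Tm(t)\frac{\mathrm dt}t\leq B.
\end{equation}
Then, for a suitable $q_0$, we have $Q(t)\leq\exp(C\log^{2/3}(2t))$ on $[1,T)$. Here $q_0$ and $C$ depend on $B$ but not on $T$.
\end{proposition}

\begin{proof}
\textbf{Estimates for the field.} By Lemma \ref{green}(a) and (b), for every $\delta>0$,
$$\int_{d\leq\delta}\Gamma\dd y\lesssim\delta,\qquad\int_{d\geq\delta}\Gamma^{5/2}\dd y\lesssim\delta^{-2},\qquad\int_{d\geq\delta}(1+d)\Gamma^2\dd y\lesssim\delta^{-1}.$$
We split the integral defining $F$ at $d=\delta$. We use \eqref{rhoQ} on the inner part, and H\"older's inequality with \eqref{int3} on the outer part. Since $1+r(x)\leq(1+d)(1+r(y))$, we obtain
$$|F(t,x)|\lesssim\delta\frac{Q^3}{t^3}+\min\bigg\{\frac1{\delta^{4/5}t^{6/5}},\ \Big(\frac{Qm}{\delta t^3(1+r)}\Big)^{1/2}\bigg\}.$$
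Optimizing in $\delta$ for each of the two terms gives
\begin{equation}\label{field3}
t^2|F(t,x)|\lesssim Q^{4/3}\min\bigg\{1,\ \Big(\frac{m(t)}{1+r}\Big)^{1/3}\bigg\},
\end{equation}
with a constant independent of $q_0$. We choose $q_0$ so large that $t^2|F|\leq\kappa Q^2/32$.

\textbf{Growth on a short interval.} Let $t_1<t_2\leq\frac{21}{20}t_1$, and put $q:=Q(t_1)$ and $\eta:=\int_{t_1}^{t_2}m\dd\tau/\tau$. Assume that $Q(t_2)\leq2q$. Consider a characteristic with $|W(t)|>q$ at some $t\in[t_1,t_2]$. Let $t'\geq t_1$ be the last time before $t$ at which $|W|=q$. Lemma \ref{escape} applies on $[t',t]$. By \eqref{Wineq}, \eqref{field3} and H\"older's inequality,
$$|W(t)|-q\lesssim q^{4/3}\int_{t'}^t\Big(\frac{t_1\,m(\tau)}{q|\tau-t_*|}\Big)^{1/3}\frac{\mathrm d\tau}\tau\leq q\,\eta^{1/3}\bigg(\int_{t_1}^{t_2}\Big(\frac{t_1}{|\tau-t_*|}\Big)^{1/2}\frac{\mathrm d\tau}\tau\bigg)^{2/3}\lesssim q\,\eta^{1/3}.$$
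Therefore
\begin{equation}\label{step}
Q(t_2)\leq(1+C_1\eta^{1/3})\,Q(t_1).
\end{equation}
Put $\eta_0:=(2C_1)^{-3}$. If $\eta\leq\eta_0$, then \eqref{step} improves the assumption $Q(t_2)\leq2q$, which can therefore be dropped by continuity.

\textbf{Summation.} Divide $[1,t]$ into consecutive intervals, each as long as possible subject to the constraints $t_2\leq\frac{21}{20}t_1$ and $\eta\leq\eta_0$. By \eqref{budget}, their number $k$ is $O(\log(2t))$, and the corresponding values $\eta_1,\dots,\eta_k$ have sum at most $B$. Hence
$$\log Q(t)\leq\log Q(1)+C_1\sum_{j=1}^k\eta_j^{1/3}\leq\log Q(1)+C_1B^{1/3}k^{2/3}.\qedhere$$
\end{proof}

\begin{proposition}\label{Qbounded}
The solution is global. If \eqref{hyp} holds, then $Q\lesssim1$ and $\|F(t)\|_{L^\infty}\lesssim t^{-5/2}$.
\end{proposition}

\begin{proof}
By \eqref{V3} and \eqref{mY}, the bound \eqref{budget} holds with $B\lesssim1+\int_1^TtU\dd t$. Since $U$ is bounded by the energy, Proposition \ref{growth3} bounds $Q$ on bounded time intervals. So the solution is global.

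By Lemma \ref{green}, $G(x,\cdot)$ is bounded in $L^{5/4}$ uniformly in $x$. Young's inequality for symmetric kernels gives $U\lesssim\|\rho\|_{L^{5/3}}^2$. Put $\bar P:=P/t^2$. Using \eqref{int3} and \eqref{V3}, we find
\begin{equation}\label{ode}
t\bar P'\leq-2\bar P+(1+\vartheta)U,\qquad U\leq\bar P,\qquad U\leq C_0\big(\|f_0\|_{L^\infty}^4\bar P\big)^{1/5}\bar P,
\end{equation}
where $C_0$ depends only on the manifold. If $\vartheta<1$, the first two inequalities give $\bar P\lesssim t^{\vartheta-1}$. Under the second condition in \eqref{hyp}, the first inequality gives $\|f_0\|_{L^\infty}^4\bar P\leq(1+\vartheta)\e_0$ for large $t$. If $\e_0$ is small, the third then gives $(1+\vartheta)U\leq\bar P$, so $\bar P\lesssim t^{-1}$.

In both cases $\bar P\lesssim t^{-c}$. By \eqref{V3} and \eqref{ode}, $P'\lesssim t^{-1-c/5}P$. Hence $P$ is bounded and $U\lesssim t^{-12/5}$. Thus $tU$ is integrable, and \eqref{budget} holds with $T=\infty$.

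Finally, Lemma \ref{green} gives $|F|\lesssim R\|\rho\|_{L^\infty}+e^{-\kappa R}\|\rho\|_{L^1}$ for $R\geq1$. We take $R=3\kappa^{-1}\log(2t)$. By \eqref{rhoQ} and Proposition \ref{growth3}, $|F|\lesssim Q^3t^{-3}\log(2t)\lesssim t^{-5/2}$. Then $Q$ is bounded by \eqref{Wineq}.
\end{proof}

\subsection{Decay of the spatial density}

From now on we assume \eqref{hyp}. By \eqref{Wineq} and Proposition \ref{Qbounded}, every characteristic has an \emph{asymptotic speed} $s:=\lim r(t)/t=\lim|v(t)|$, and
\begin{equation}\label{speed3}
s\lesssim1,\qquad |r(t)-st|\lesssim1,\qquad\big||v(t)|-s\big|\leq\int_t^\infty\|F(\tau)\|_{L^\infty}\dd\tau\lesssim t^{-3/2}.
\end{equation}
In particular, the velocities are bounded.

\begin{proof}[Proof of the estimate \eqref{decay3}]
By \eqref{speed3}, $\int_1^\infty e^{-r}|v|\dd t\lesssim\int_1^\infty e^{-st}(s+t^{-3/2})\dd t\lesssim1$ along every characteristic. Thus \eqref{Leq} gives
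\begin{equation}\label{Lint}
L(t)\lesssim L(t_0)+\int_{t_0}^t\sinh r\,|F|\dd\tau,\qquad1\leq t_0\leq t.
\end{equation}
Let $\Lambda(t)$ be one plus the supremum of $L$ over all characteristics on $[1,t]$. On $\Omega(t,x)$, we have $|v_r-r/t|\lesssim t^{-1}$ and $|v_\perp|\lesssim\min\{t^{-1},\Lambda e^{-r}\}$. Hence $\rho\lesssim t^{-2}\Lambda e^{-r}$, and Lemma \ref{green}(c) gives $\sinh r\,|F|\lesssim t^{-2}\Lambda$. By \eqref{Lint} and Gr\"onwall's inequality, $\Lambda$ is bounded. So $\sinh r\,|F|\lesssim t^{-2}$.

Now apply \eqref{Lint} with $t_0:=\max\{1,t/(1+st)\}$. We have $r(t_0)\lesssim1$ by \eqref{speed3}, so $L(t_0)\lesssim1/t_0$. Therefore
\begin{equation}\label{Lsharp}
L(t)\lesssim\frac1{t_0}\leq\frac{1+st}t\lesssim\frac{1+r(t)}t.
\end{equation}
It follows that $|v_\perp|\lesssim t^{-1}(1+r)e^{-r}$ on $\Omega(t,x)$, and so
\begin{equation}\label{vol3}
\vol\Omega(t,x)\lesssim t^{-3}(1+r)^2e^{-2r}.
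\end{equation}
This proves the bound for $\rho$. The bound for $F$ follows from Lemma \ref{green}(c).
\end{proof}

\subsection{Scattering and decay of derivatives}

\begin{proposition}\label{grad3}
We have $|\nabla f(t,x,v)|\lesssim te^r$.
\end{proposition}

\begin{proof}
Fix a characteristic. By \eqref{decay3} and \eqref{speed3}, $|v|\leq s+Ct^{-2}$. Hence the coefficient in Lemma \ref{jacobi} is at most $s^2+2s/t+b(t)$, where
$$b(t):=C(t^{-4}+s^2e^{-st})+\|\nabla F(t)\|_{L^\infty}.$$
Put $A(t):=\int_1^t\tau\|\nabla F(\tau)\|_{L^\infty}\dd\tau$. Then $\int_1^t\tau b\dd\tau\leq C+A(t)$, uniformly in $s$.

The function $w:=te^{st}$ solves $w''=(s^2+2s/t)w$. Let $u$ solve $u''=(s^2+2s/t+b)u$, with the same data as $w$ at $t=1$. Comparing the integral equations gives $|J|\lesssim u$ and $|\nabla_tJ|\lesssim u'$. The quotient $z:=u/w$ satisfies
$$z'(t)=w(t)^{-2}\int_1^tb\,w^2z\dd\tau.$$
Since $w$ is increasing and $\int_\tau^\infty w^{-2}\leq\tau\,w(\tau)^{-2}$, both $z-1$ and $z'$ are at most $\int_1^t\tau bz\dd\tau$. Gr\"onwall's inequality gives $z+z'\lesssim e^A$. Therefore $|\nabla f|\lesssim te^re^{A(t)}$.

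By \eqref{vol3}, it follows that $\|\nabla\rho(t)\|_{L^\infty}\lesssim e^{A(t)}$. We apply Lemma \ref{green}(c) and (d), with $\delta=\frac12t^{-3}e^{-A}$, to get
$$A'(t)=t\|\nabla F(t)\|_{L^\infty}\lesssim t^{-2}\big(A(t)+\log(2t)\big).$$
Thus $A$ is bounded.
\end{proof}

\begin{proof}[Proof of the estimate \eqref{scat3}]
The profile $f(t)\circ\phi_t$ satisfies
\begin{equation}\label{profile}
\partial_t\big(f(t)\circ\phi_t\big)=-\langle F,\nabla_vf\rangle\circ\phi_t.
\end{equation}
By \eqref{decay3} and Proposition \ref{grad3}, the right side is $O(t^{-2})$ in $L^\infty$. So the profile converges uniformly to a continuous function $f_\infty$, with error $O(t^{-1})$. By \eqref{Lsharp} and Lemma \ref{pull}, the profiles are supported in a fixed compact set. This gives the $L^1$ bound and completes the proof of Theorem \ref{thmAH}.
\end{proof}

\begin{proof}[Proof of the estimate \eqref{deriv3}]
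Let $\M=\HH^3$. Let $\iota_h$ be the translation by a length $|h|\leq1$ along a geodesic through $o$. Then $f^h:=f\circ\mathrm d\iota_h$ is another solution, with field $F^h$, and it also satisfies \eqref{vol3}. The difference $u:=f^h-f$ obeys
$$\partial_tu+Xu+\langle F^h,\nabla_vu\rangle=-\langle F^h-F,\nabla_vf\rangle,\qquad\|u(1)\|_{L^\infty}\lesssim|h|.$$
By \eqref{vol3}, $|\rho(u)|\lesssim t^{-3}(1+r)^2e^{-2r}\|u(t)\|_{L^\infty}$. By Lemma \ref{green}(c) and Proposition \ref{grad3}, the source term is $O(t^{-2}\|u(t)\|_{L^\infty})$. Hence $\|u(t)\|_{L^\infty}\lesssim|h|$ for all $t$. Letting $h\to0$, we get
$$|\xi\rho|\lesssim t^{-3}(1+r)^2e^{-2r},$$
where $\xi$ is the Killing field generating $\iota_h$. If the axis passes through $x$, then $\xi(x)=\pm\partial_r$. If the axis is orthogonal at $o$ to the segment from $o$ to $x$, then $\xi(x)$ is orthogonal to $\partial_r$ and has length $\cosh r$. All tangential directions arise in this way.
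\end{proof}

\section{Decay and scattering on the hyperbolic plane}\label{sec_two}

In this section $\M=\HH^2$. We take $\kappa=1$ and $q_0=2$, and we fix $\beta\in(\frac45,1)$.

\subsection{Global existence and uniform decay}

\begin{lemma}\label{budget2}
For every $T$ in the interval of existence,
$$N(T)+\int_1^Tm(t)\frac{\mathrm dt}t\lesssim\log^2(2T),\qquad\|\rho(T)\|_{L^2}\lesssim\frac{\log(2T)}T.$$
\end{lemma}

\begin{proof}
Put $P_*:=1+\sup_{[1,T]}P$. By \eqref{V2} and \eqref{mY}, $\int_1^TN_\perp\dd t/t\lesssim P_*^{1/2}$. The spectral gap $-\Delta\geq\frac14$ gives $U\leq4\|\rho\|_{L^2}^2$. Hence, by \eqref{V2}, \eqref{int2} and the Cauchy--Schwarz inequality,
$$P_*+\int_1^TD\frac{\mathrm dt}t\lesssim1+\int_1^T(NN_\perp)^{1/2}\frac{\mathrm dt}t\lesssim1+P_*^{3/4}(\log T)^{1/2}.$$
Thus the left side is $O(\log^2(2T))$. The claims follow from \eqref{mY} and \eqref{int2}.
\end{proof}

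\begin{proposition}\label{growth2}
The solution is global, $Q(t)\lesssim t^\beta$, and $\|F(t)\|_{L^\infty}\lesssim t^{-1}\log^{3/2}(2t)$.
\end{proposition}

\begin{proof}
We split the integral defining $F$ at $d=Q^{-2}$. The inner part is $O(t^{-2})$ by \eqref{rhoQ}. On the outer part, $\int(1+d)\Gamma^2\dd y\lesssim\log Q$. The Cauchy--Schwarz inequality and \eqref{int2} give
$$t^2|F|\lesssim1+t(\log Q)^{1/2}\min\bigg\{N^{1/2},\ \Big(\frac{Nm}{1+r}\Big)^{1/4}\bigg\}.$$
By \eqref{Wineq} and Lemma \ref{budget2}, $Q\lesssim t\log(2t)(\log Q)^{1/2}$. So $Q\lesssim t^2$, the solution is global, and
\begin{equation}\label{field2}
t^2|F|\lesssim t\log^{3/2}(2t),\qquad t^2|F|\lesssim1+t\log(2t)\Big(\frac m{1+r}\Big)^{1/4}.
\end{equation}

Let $t_1$ be large, $t_2:=\frac{21}{20}t_1$, and $q:=\max\{Q(t_1),t_1^\beta\}$. Since $2\beta>1$, the first bound in \eqref{field2} gives $t^2|F|\leq q^2/8$ on $[t_1,t_2]$. Consider a characteristic and a subinterval on which $q\leq|W|\leq2q$. By Lemma \ref{escape}, the second bound in \eqref{field2}, H\"older's inequality and Lemma \ref{budget2}, the increase of $|W|$ on this subinterval is at most a constant times
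$$1+t_1\log(2t_1)\int_{t_1}^{t_2}\Big(\frac{t_1\,m(\tau)}{q|\tau-t_*|}\Big)^{1/4}\frac{\mathrm d\tau}\tau\lesssim t_1^{1-\beta/4}\log^{3/2}(2t_1).$$
Since $\beta>\frac45$, the increase is at most $t_1^\beta/2$ for large $t_1$. Hence $|W|$ never reaches $2q$ on $[t_1,t_2]$, and $Q(t_2)\leq Q(t_1)+2t_1^\beta$. Summing over a geometric sequence of times gives $Q\lesssim t^\beta$.
\end{proof}

Together with \eqref{rhoQ}, this proves \eqref{decay2}. By \eqref{Wineq}, every characteristic has an asymptotic speed $s=\lim r/t=\lim|v|$, and there is a constant $V$ such that
\begin{equation}\label{speed2}
|r(t)-st|\lesssim t^\beta,\qquad r(t)\leq Vt,\qquad|v(t)|\leq V.
\end{equation}

\subsection{Decay in the exterior region}

We use the canonical coordinates $(r,\theta,p,l)$, where $p:=v_r$ and $l:=\langle v,\partial_\theta\rangle$, so that $|l|=L$. In the rest of the paper, subscripts on $f$, $\Phi$ and $H$ denote partial derivatives in these coordinates. The characteristics are generated by the Hamiltonian
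$$H=\frac{p^2}2+\frac{l^2}{2\sinh^2r}+\Phi,$$
so $\dot l=-\Phi_\theta$. We set $\sigma:=\rho\sinh r=\iint f\dd p\dd l$.

For fixed radii $r\neq r'$, the Green function decreases in the angle $|\theta-\theta'|\in[0,\pi]$. Therefore
\begin{equation}\label{kernel}
\int_{-\pi}^{\pi}|\partial_\theta G|\dd\theta'\leq k(r-r'),\qquad k(u):=\frac1\pi\log\coth\frac{|u|}2.
\end{equation}
The function $k$ is integrable, and $k(u)\lesssim e^{-|u|}$ for $|u|\geq1$.

\begin{lemma}\label{rough}
Let $\Lambda(t)$ be the supremum of $|l|$ over all characteristics on $[1,t]$. Then
$$\Lambda\lesssim e^{Ct^\beta},\qquad\rho+|F|\lesssim\|f_0\|_{L^\infty}e^{-r+Ct^\beta},\qquad|\nabla F|\lesssim e^{-r+Ct^\beta}.$$
\end{lemma}

\begin{proof}
We have $\sigma\lesssim\|f_0\|_{L^\infty}\Lambda Q/t$. By \eqref{kernel}, $|\Phi_\theta|\lesssim t^{\beta-1}\Lambda$. Gr\"onwall's inequality gives the bound for $\Lambda$. The bound for $\rho$ follows, using \eqref{rhoQ} when $r\leq1$.

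The law of cosines gives
$$\int_{-\pi}^\pi\frac{\mathrm d\theta'}{\cosh d}=\frac{2\pi}{(\cosh^2r+\sinh^2r')^{1/2}}\leq\frac{2\pi}{\cosh r}.$$
Since $\rho$ is supported in $\{r'\leq Vt\}$, we obtain $\int\Gamma\rho\dd y\lesssim\|f_0\|_{L^\infty}e^{-r+Ct^\beta}$, which bounds $F$.

Let $\Theta(t):=\sup_{\tau\leq t}\log(3+\|\nabla f(\tau)\|_{L^\infty})$. The density and the velocities are bounded, so Lemma \ref{green}(d) gives $|\nabla F|\lesssim\Theta(t)$ on $[1,t]$. Lemma \ref{jacobi} then gives $\Theta\lesssim t\,\Theta^{1/2}$. Hence $\|\nabla\rho(t)\|_{L^\infty}\leq e^{Ct^2}$. We apply Lemma \ref{green}(d) again, with $\delta=e^{-C't^2}$ and $C'$ large. Its second term vanishes unless $r\leq Vt+1$, so the bound for $\nabla F$ follows.
\end{proof}

Fix $\alpha>0$, and let $T=T(\alpha)$ be large. Suppose that a characteristic satisfies $r(t)\geq\alpha t$ at some time $t\geq T$. By \eqref{speed2}, its asymptotic speed is at least $2\alpha/3$. By Lemma \ref{rough}, the field along it decays exponentially. So \eqref{Wineq} and \eqref{speed2} give
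\begin{equation}\label{straight}
|W(\tau)|\lesssim1,\qquad|r(\tau)-s\tau|\lesssim1,\qquad r(\tau)\geq\alpha\tau/2\geq1\qquad\text{for all }\tau\geq T.
\end{equation}
In the region where $\tau\geq T$, $r\geq\alpha\tau/2$ and $|l|\leq\Lambda(\tau)$, Lemma \ref{rough} gives
\begin{equation}\label{Hbounds}
\begin{gathered}
|\Phi_r|+|H_r|+|H_{rr}|\lesssim e^{-0.9r},\qquad|H_l|+|H_{rl}|+|H_{ll}|\lesssim e^{-1.9r},\\
|H_{r\theta}|\lesssim e^{0.1r},\qquad|H_{\theta\theta}|\lesssim e^{1.1r}.
\end{gathered}
\end{equation}

\begin{lemma}\label{cone}
For $t\geq T$ and $r\geq\alpha t$, the set $\Omega(t,x)$ has $\mathrm dp\dd l$-measure $O(t^{-1})$, and
$$|f_p|\lesssim e^{r/2},\qquad|f_l|\lesssim1,\qquad|f_\theta|\lesssim e^{3r/2}.$$
\end{lemma}

\begin{proof}
By \eqref{straight}, $|p-r/t|\lesssim t^{-1}$ on $\Omega(t,x)$. It therefore suffices to bound the range of $l$ for each fixed $p$. Take two characteristics with the same $(r,\theta,p)$ at time $t$. We integrate $\dot p=-H_r$, $\dot r=p$ and $\dot\theta=H_l$ backwards from $t$, using \eqref{straight} and \eqref{Hbounds}. For $T\leq\tau\leq t$ and $i=1,2$, this gives
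$$|r_i(\tau)-r+(t-\tau)p|\lesssim e^{-0.9r_i(\tau)},\qquad|\theta_i(\tau)-\theta|\lesssim e^{-1.9r_i(\tau)}.$$
In particular, $r_1-r_2=O(1)$. By the mean value theorem and \eqref{Hbounds},
$$|\dot l_1-\dot l_2|\lesssim e^{0.1r_1}|r_1-r_2|+e^{1.1r_1}|\theta_1-\theta_2|\lesssim e^{-0.8r_1}.$$
Hence $|l_1(t)-l_2(t)|\leq2\Lambda(T)+C\lesssim1$, which proves the first claim.

Along a characteristic, the linearized flow gives
\begin{alignat*}{2}
\dot f_p&=-f_r,\qquad&\dot f_r&=H_{rr}f_p+H_{r\theta}f_l-H_{rl}f_\theta,\\
\dot f_l&=H_{rl}f_p-H_{ll}f_\theta,\qquad&\dot f_\theta&=H_{r\theta}f_p+H_{\theta\theta}f_l.
\end{alignat*}
Set
$$\mathcal N(\tau):=e^{-s\tau/2}\Big(\frac s2|f_p|+|f_r|\Big)+|f_l|+e^{-3s\tau/2}|f_\theta|.$$
When we differentiate $\mathcal N$, the contribution of $\dot f_p=-f_r$ is absorbed by the derivative of the weight in front of $|f_r|$. By \eqref{straight} and \eqref{Hbounds}, the other terms give $\dot{\mathcal N}\leq Ce^{-0.4s\tau}\mathcal N$ for $\tau\geq T$. So $\mathcal N$ is bounded.
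\end{proof}

The first claim of Lemma \ref{cone} proves \eqref{cone2} for $t\geq T$. For $t\leq T$, that estimate follows from \eqref{rhoQ} and \eqref{speed2}.

\subsection{Improved decay of the tangential field}

So far we only know that $\Phi_\theta=O(t^{-1})$ in the exterior region, which is not integrable. We now gain from the cancellation $\int\partial_\theta G\dd\theta'=0$.

\begin{proposition}\label{tang}
For every $\alpha>0$, there is $c>0$ such that $|\Phi_\theta|\lesssim e^{-ct}$ whenever $r\geq2\alpha t$.
\end{proposition}

\begin{proof}
We use \eqref{straight}, \eqref{Hbounds} and Lemma \ref{cone} with $\alpha/4$ in place of $\alpha$. We may assume that $t$ is large. Put $t_0:=t\min\{\frac12,\frac\alpha{3V}\}$.

\textbf{Angular regularity of $f$.} Let $|h|\leq e^{-\alpha t}$. The rotated function $f^h(\tau,r,\theta,p,l):=f(\tau,r,\theta+h,p,l)$ is a solution, with potential $\Phi^h$. Put
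$$u:=f^h-f,\qquad u^*(\tau,r):=\sup_{\theta,p,l}|u|.$$
By the bound for $f_\theta$ and \eqref{speed2},
\begin{equation}\label{u0}
u^*(t_0,r)\lesssim|h|e^{3Vt_0/2}\leq e^{-\alpha t/2}\qquad\text{for }r\geq\alpha t_0/4.
\end{equation}
Along a characteristic of $f$, we have
$$\dot u=(\Phi^h-\Phi)_r\,f^h_p+(\Phi^h-\Phi)_\theta\,f^h_l.$$
Suppose that $\tau\geq t_0$ and $r\geq\alpha\tau/3$. The first term is $O(e^{-0.4r})$. For the second we use \eqref{kernel}. Sources with $r'\leq\alpha\tau/4$ contribute $O(e^{-\alpha\tau/12+C\tau^\beta})$, by Lemma \ref{rough}. For the other sources, $\iint|u|\dd p\dd l\lesssim\tau^{-1}u^*$ by Lemma \ref{cone}. Hence, for some $c_1\in(0,\alpha/2]$,
\begin{equation}\label{udot}
|\dot u|\lesssim e^{-c_1\tau}+\frac1\tau\int_0^\infty k(r-r')\,u^*(\tau,r')\dd r'.
\end{equation}
By symmetry, the same bound holds along the characteristics of $f^h$.

We localize \eqref{udot} with a weight. Put $\lambda:=c_1t_0/\alpha\leq t_0/2$ and
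$$\omega(\tau,r):=\exp\Big(\lambda\min\Big\{\Big(\frac r\tau-\frac\alpha2\Big)_+,\frac\alpha2\Big\}\Big),\qquad\Xi(\tau):=\sup_r\,\omega(\tau,r)\,u^*(\tau,r).$$
For $\tau\geq t_0$, we have $\omega\leq e^{c_1t_0/2}$ and $\omega(\tau,r)\leq e^{|r-r'|/2}\omega(\tau,r')$.

Consider a point at a time $\tau_1\in[t_0,t]$ where $u\neq0$. If $r\leq\alpha\tau_1/2$, then $\omega|u|\leq\|f_0\|_{L^\infty}$. Otherwise, follow backwards the characteristic of $f$ or of $f^h$ on which the point lies. By \eqref{straight}, $r(\tau)/\tau$ varies by $O(1/t_0)$ on $[t_0,\tau_1]$. So this characteristic stays in $\{r\geq\alpha\tau/3\}$, and $\omega$ varies along it by a bounded factor. We integrate \eqref{udot}, and use \eqref{u0} and the integrability of $k(r)e^{|r|/2}$, to obtain
$$\Xi(\tau_1)\lesssim1+\int_{t_0}^{\tau_1}\Xi(\tau)\frac{\mathrm d\tau}\tau.$$
Since $t/t_0$ is a constant, Gr\"onwall's inequality gives $\Xi(t)\lesssim1$. Thus $u^*(t,r')\lesssim e^{-c_1t_0/2}$ for $r'\geq\alpha t$. By Lemma \ref{cone},
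\begin{equation}\label{osc}
|\sigma(t,r',\theta+h)-\sigma(t,r',\theta)|\lesssim e^{-c_1t_0/2}\qquad\text{for }r'\geq\alpha t,\quad|h|\leq e^{-\alpha t}.
\end{equation}

\textbf{Estimate for $\Phi_\theta$.} Let $r\geq2\alpha t$. We have
$$\Phi_\theta(t,r,\theta)=\int_0^{Vt}\int_{\theta-\pi}^{\theta+\pi}\partial_\theta G\,\big(\sigma(t,r',\theta')-\sigma(t,r',\theta)\big)\dd\theta'\dd r'.$$
The region $r'\leq\alpha t$ contributes $O(e^{-\alpha t+Ct^\beta})$, by \eqref{kernel} and Lemma \ref{rough}. The region where $r'\geq\alpha t$ and $|\theta-\theta'|\leq e^{-\alpha t}$ contributes $O(e^{-c_1t_0/2})$, by \eqref{kernel} and \eqref{osc}. In the remaining region,
$$\cosh d\geq\sinh r\sinh r'\,\big(1-\cos e^{-\alpha t}\big)\gtrsim e^{\alpha t},$$
so $G\lesssim e^{-\alpha t}$. Since $G$ is monotone in the angle, the integral of $|\partial_\theta G|$ over these angles is $O(e^{-\alpha t})$. This region therefore contributes $O(te^{-\alpha t+Ct^\beta})$.
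\end{proof}

\subsection{Scattering}

Let $\nu$ be the finite measure $f_0\dd x\dd v$ on the set of initial points of characteristics.

\begin{proposition}\label{zero}
The asymptotic speed is positive $\nu$-almost everywhere.
\end{proposition}

\begin{proof}
Let $\mathcal Z:=\{s=0\}$. We regard $\mu$ from \eqref{mu} as a function of time and of the initial point. By Lemma \ref{budget2}, the functions $\mu(t)/\log(2t)$ are bounded in $L^2(\nu)$, so they are uniformly integrable. By \eqref{straight}, they tend to zero at every point outside $\mathcal Z$. Hence $\int_{\mathcal Z^c}\mu(t)\dd\nu=o(\log t)$. Since $Y$ is non-decreasing by \eqref{V2},
$$\int_{\mathcal Z}\mu(t)\dd\nu\geq Y(1)-o(\log t).$$
Along a characteristic, $\frac{\mathrm d}{\mathrm dt}(\langle r\rangle/t)=\mu/t^2$. On $\mathcal Z$, we have $\langle r\rangle/t\to0$. Therefore
$$\int_{\mathcal Z}\langle r(t)\rangle\dd\nu=-t\int_t^\infty\int_{\mathcal Z}\mu(\tau)\dd\nu\,\frac{\mathrm d\tau}{\tau^2}\leq o(\log t).$$
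Suppose that $\nu(\mathcal Z)>0$. Then a mass of at least $\nu(\mathcal Z)/2$ lies at time $t$ in a ball of radius $o(\log t)$, whose area is at most $t^{o(1)}$. By Lemma \ref{budget2},
$$\nu(\mathcal Z)/2\leq t^{o(1)}\|\rho(t)\|_{L^2}\longrightarrow0,$$
a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{scat2}]
Fix $\alpha>0$. On $\supp f(t)\cap\D_\alpha$, we have $r\geq\alpha t-Q\geq\alpha t/2$ for large $t$. There, \eqref{Hbounds}, Lemma \ref{cone} and Proposition \ref{tang} give
$$|\langle F,\nabla_vf\rangle|=|\Phi_rf_p+\Phi_\theta f_l|\lesssim e^{-ct}.$$
The set $\D_\alpha$ is invariant under $\phi_t$. By \eqref{profile}, the profiles $f(t)\circ\phi_t$ converge on it uniformly and exponentially fast. This defines a bounded function $f_\infty\geq0$, continuous on $\{v\neq0\}$. Fatou's lemma gives $\int f_\infty\leq\int f_0$.

Consider a characteristic with $s>0$. Along it, $W$ is bounded by \eqref{straight}, $l$ is bounded by Proposition \ref{tang}, and both $r/t$ and $|v|$ tend to $s$. By Lemma \ref{pull}, there is an integer $j$ such that
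$$\phi_{-t}(x(t),v(t))\in\mathcal K_j:=\{r\leq j,\ j^{-1}\leq|v|\leq V\}\qquad\text{for all }t\geq j.$$
Let $\mathcal B_j$ be the set of initial points with this property. These sets increase with $j$, and their union has full $\nu$-measure by Proposition \ref{zero}. Since $\mathcal K_j$ is compact,
$$\int f_\infty\geq\lim_{t\to\infty}\int_{\mathcal K_j}f(t)\circ\phi_t\geq\nu(\mathcal B_j).$$
Thus $\int f_\infty=\int f_0$, and Scheff\'e's lemma gives convergence in $L^1$. This completes the proof of Theorem \ref{thm2}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
All the constants above are uniform for the data $\e f_0$ with $\e\leq1$. On $\HH^3$, the estimate \eqref{decay3} shows that the speed of a particle changes by $O(\e)$. On $\HH^2$, we have $r\geq\alpha t/2-Ct^\beta$ as long as $|v|\geq\alpha/2$. Lemma \ref{rough} and a continuity argument then give the same conclusion for small $\e$. In both cases $W$ is bounded, by Proposition \ref{Qbounded} or by \eqref{straight}. Hence $(\alpha-C\e)t-C\leq r\lesssim t$ on the support of $\rho(t)$. We conclude by \eqref{decay3} and \eqref{cone2}.
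\end{proof}

\appendix

\section{The Green function and local existence}\label{app}

\begin{proof}[Proof of Lemma \ref{green}]
(a) On $\HH^2$, we have $G=\frac1{2\pi}\log\coth\frac d2$ and $|\nabla_xG|=(2\pi\sinh d)^{-1}$. These formulas give (a), as well as the first part of (b).

Let $n=3$. By the Laplacian comparison theorem, a decreasing radial supersolution on the space of constant curvature $-\kappa^2$ remains a supersolution on $\M$ when written as a function of the distance to a point. Hence $G\leq G_\kappa(d):=\frac\kappa{4\pi}(\coth(\kappa d)-1)$. The Cheng--Yau estimate \cite{CY} states that, when the Ricci curvature is bounded below, a positive harmonic function $u$ on $B(x,R)$ satisfies $|\nabla u(x)|\lesssim(1+R^{-1})u(x)$. It gives $|\nabla_xG|\lesssim(1+d^{-1})G$, and (a) follows.

(b) For $R\leq1$, the first bound follows from (a). For $R\geq1$, we apply the same comparison to the potential of the indicator function of a ball of radius $R$ in the model space. This bounds $\int_{d\leq R}G\dd y$ by the integral of $G_\kappa$ over that ball, which is $O(R)$. For the second bound, the shell $\{j\leq d\leq j+1\}$ contributes $O(j^2e^{-\kappa(p-1)j})$, and we sum in $j$.

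(c) The region $d\leq1$ is handled by (a). The rest is bounded by a multiple of $u:=\G|\varrho|$. This function vanishes at infinity. It is uniformly bounded, since $e^{-r}\in L^3$ and $G(x,\cdot)$ is bounded in $L^{3/2}$. As $r\to\infty$,
$$-\Delta e^{-r}=(1+o(1))e^{-r},\qquad-\Delta(r^3e^{-2r})=(6+o(1))r^2e^{-2r}.$$
The maximum principle outside a large fixed ball gives the two claims.

(d) The curvature is bounded and the injectivity radius is infinite. So there are harmonic coordinates on balls of a fixed radius in which the metric is uniformly elliptic and uniformly $C^{1,1/2}$ \cite{JK}. Interior Schauder estimates therefore hold uniformly on $\M$. Together with (a), or with the explicit formula when $n=2$, they give $|\nabla_x^2G|\lesssim d^{-n}$ for $d\leq1$, and $|\nabla_x^2G|\lesssim\Gamma$ for $d\geq1$.

Let $0\leq\chi\leq1$ be a cutoff supported in $B(x,\delta)$ and equal to one on $B(x,\delta/2)$. The kernel bounds control the contribution of $(1-\chi)\varrho$ by the first and third terms in (d). The function $u:=\G(\chi\varrho)$ satisfies $|\nabla u|\lesssim\delta\sup_{B(x,1)}|\varrho|$ on $B(x,\delta)$. The rescaled Schauder estimate for $u-u(x)$ on $B(x,\delta/2)$ then gives $|\nabla^2u(x)|\lesssim\sup_{B(x,1)}|\varrho|+\delta\sup_{B(x,1)}|\nabla\varrho|$.
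\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We follow the classical iteration of Batt \cite{Ba}; see also \cite{Re}. Start from $f^0(t):=f_0$, and let $f^{k+1}$ be the transport of $f_0$ by the field $F^k$ of $f^k$. By Lemma \ref{green}, $\|F^k\|_{L^\infty}\lesssim\|\rho(f^k)\|_{L^\infty}+\|f_0\|_{L^1}$. So all the iterates are supported in one compact set, on a time interval whose length depends only on $\supp f_0$ and $\|f_0\|_{L^\infty}$.

On this interval, put $\Theta_k:=\log(3+\|\nabla f^k\|_{L^\infty})$. Lemma \ref{green}(d) gives $\|\nabla F^k\|_{L^\infty}\lesssim\Theta_k$. The linearized flow gives $\Theta_{k+1}(t)\leq C+C\int_1^t\Theta_k$, so the $\Theta_k$ are uniformly bounded. Consequently,
$$\|f^{k+1}(t)-f^k(t)\|_{L^\infty}\lesssim\int_1^t\|f^k-f^{k-1}\|_{L^\infty}\dd\tau.$$
The iterates therefore converge uniformly, and the same inequality gives uniqueness. Applying Lemma \ref{green}(d) to differences, with $\delta$ arbitrarily small, shows that $\nabla F^k$ converges uniformly. Hence the limit is a classical solution.

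If the velocities are bounded on a bounded time interval, then the support stays in a compact set. The construction can then be restarted with a uniform time step.
\end{proof}

\end{document}
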